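\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Mod}{\operatorname{Mod}_g}
\newcommand{\Sp}{\operatorname{Sp}(2g,\Z)}
\newcommand{\K}{\mathcal K_g}

\begin{document}
\title{Purely Cosmetic Surgery in Surface Bundles and Seifert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the oriented knot complement conjecture in every closed surface bundle whose monodromy satisfies a generic homological condition, and in every Seifert manifold with positive first Betti number over an orientable hyperbolic orbifold. In particular, it holds in a random hyperbolic surface bundle. The proof turns a cosmetic surgery, by cutting and regluing, into a relation in the mapping class group, which is then excluded by Morita's homomorphism on the Johnson kernel.

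\noindent\textbf{Key words}: Cosmetic Surgery, Knot Complement, Surface Bundle, Thurston Norm, Johnson Kernel.
\end{abstract}

\section{Introduction}

Let $K$ be a knot in a closed oriented three-manifold $Y$. We call a non-meridional surgery on $K$ \emph{purely cosmetic} if its result is orientation-preservingly homeomorphic to $Y$. The \emph{oriented knot complement conjecture} (\cite{Go}, \cite[Problem 1.81]{Ki}) asserts that two knots in $Y$ with orientation-preservingly homeomorphic exteriors differ by an orientation-preserving homeomorphism of $Y$. It holds in $Y$ if only the unknot has a purely cosmetic surgery.

In \cite{GL}, Gordon and Luecke proved the conjecture in $S^3$, where the stronger conjecture on pairs of slopes is the subject of the recent preprint \cite{OA}. In other manifolds, most results restrict the knot. Matignon \cite{Mat} treated non-hyperbolic knots in lens spaces and certain Seifert manifolds, Gainullin \cite{Gai} null-homologous knots in L-spaces, and Daemi and Lidman \cite{DL} null-homotopic knots under a hypothesis on $\pi_1(Y)$. Ni \cite{NiT} obtained obstructions from the Thurston norm. The closest earlier theorem is due to Cremaschi and Yarmola \cite{CY}, who proved the conjecture for all knots in circle bundles over orientable surfaces of genus at least two. We know of no earlier result covering all knots in a hyperbolic manifold with $b_1>0$.

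Ni's classification \cite{NiP} of the surgeries that preserve a product $\Sigma\times I$ is the natural tool for surface bundles, but it leaves two difficulties. Such a surgery multiplies the monodromy by a power of a Dehn twist or by $(\tau_a^2\tau_b^2\tau_c^{-1})^{\pm1}$. Powers of a twist are not commutators \cite{EK,Ko}, a fact that Kalfagianni \cite{Ka} applied to crossing changes. Its proof uses symplectic Lefschetz fibrations and does not extend to a product with twists of both signs. The second difficulty is that $Y$ may not fiber, or may fiber in many ways, so that a homeomorphism need not respect the surface along which we cut.

Chen's work \cite{Ch} on Floer simple knots, which extends \cite{NiH}, resembles our approach in outline. Chen cuts along a taut surface that misses the knot and shows that the hypothesis on the knot survives a change of gluing. Homological complications are controlled by comparing ranks at different specializations of a coefficient. This carries the problem to a manifold where a known rigidity theorem applies. Our argument has similar steps, with a cosmetic surgery as the hypothesis to be transported and Ni's classification as the rigidity theorem. We use neither Chen's theorem nor Floer homology.

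Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Call a mapping class $\phi$ \emph{nonresonant} if
\begin{enumerate}
\item[(a)] $\phi_*$ preserves no nonzero isotropic subspace of $H_1(\Sigma;\Q)$, and
\item[(b)] $1$ is not an eigenvalue of $\phi_*$ on $\Lambda^3H_1(\Sigma;\Q)$.
\end{enumerate}
Both conditions hold if the characteristic polynomial of $\phi_*$ is irreducible and no three of its roots have product $1$. We prove the following.

\begin{theorem}\label{main}
Let $Y$ be a closed oriented three-manifold which is either
\begin{enumerate}
\item the mapping torus of a nonresonant mapping class, or
\item Seifert fibered over an orientable hyperbolic orbifold, with $b_1(Y)>0$.
\end{enumerate}
If a knot $K\subset Y$ has a purely cosmetic surgery, then $K$ is the unknot. Hence the oriented knot complement conjecture holds in $Y$.
\end{theorem}

\begin{corollary}\label{random}
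Fix $g\ge2$ and a finite symmetric generating set of the mapping class group of $\Sigma$ containing the identity. Let $\phi_n$ be a product of $n$ independent, uniformly chosen generators. With probability tending to $1$ as $n\to\infty$, the mapping torus of $\phi_n$ is hyperbolic and satisfies the oriented knot complement conjecture.
\end{corollary}

Part (2) contains the theorem of \cite{CY}. It also allows arbitrary singular fibers and bases of genus zero or one. We do not prove the conjecture in general, nor in every surface bundle.

Section 3 converts a cosmetic surgery in a bundle with $b_1=1$ into a relation between two monodromies. Section 4 excludes this relation when the monodromy is nonresonant or periodic, using the core of the Casson invariant. The Casson invariant itself was first applied to cosmetic surgery by Boyer and Lines \cite{BL}. Section 5 transports a cosmetic surgery from a Seifert manifold to a periodic bundle.

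\section{Preliminary}

All three-manifolds are compact, connected and oriented. For a manifold $X$ with torus boundary, $X(\alpha)$ denotes the filling along the slope $\alpha$. We write $x_X$ for the Thurston norm and $\tau_c$ for the right-handed Dehn twist about $c$.

\subsection{Dehn filling and product manifolds}

\begin{theorem}[Gabai {\cite[Corollary 2.4]{Ga}}]\label{gabai}
Let $X$ be irreducible with torus boundary, and let $0\ne z\in H_2(X;\Z)$. Then $x_{X(\alpha)}(z)=x_X(z)$ for all but at most one slope $\alpha$.
\end{theorem}

Suppose that a surgery on a knot in $\Sigma\times I$ again gives $\Sigma\times I$. Comparing the two product structures defines a mapping class $\psi$ of $\Sigma$. If $\Sigma\times I$ is the complement of a fiber in a bundle with monodromy $\phi$, then the surgered manifold has monodromy $\phi\psi$.

\begin{theorem}[Ni \cite{NiP}]\label{ni}
Suppose that a non-meridional surgery on $K\subset\Sigma\times I$ gives $\Sigma\times I$. After an isotopy of $K$, one of the following holds.
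\begin{enumerate}
\item $K$ projects to a simple closed curve $c$, and $\psi=\tau_c^n$ with $n\ne0$.
\item The projection of $K$ has exactly one crossing, and $\psi=(\tau_a^2\tau_b^2\tau_c^{-1})^{\pm1}$. Here $a,b,c$ bound a pair of pants which is a regular neighborhood of the projection, and $a,b$ are parallel to its two loops.
\end{enumerate}
\end{theorem}

\subsection{The Johnson kernel}

Let $\Mod$ be the orientation-preserving mapping class group of $\Sigma$, where $g\ge2$. Let $\K$ be the normal subgroup generated by twists about separating curves. Put $H=H_1(\Sigma;\Z)$, and let $\omega\in\Lambda^2H$ be the symplectic element. We use three facts.

\begin{enumerate}
\item[(J)] (Johnson \cite{Jo1,Jo2}.) The group $Q=\Mod/\K$ is an extension of $\Sp$ by $U=\Lambda^3H/(\omega\wedge H)$, with the natural action. For $g=2$ we have $U=0$.
\item[(M)] (Morita \cite{Mo1,Mo2}; see also \cite{HR}.) There is a homomorphism $d:\K\to\Z$ with $d(\tau_c)=j(g-j)$ whenever $c$ separates $\Sigma$ into pieces of genera $j$ and $g-j$. In particular, $d$ is invariant under conjugation by $\Mod$.
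\item[(S)] (\cite{Me,Ha1,Ha2}.) The space $H^2(\Sp;\Q)$ is spanned by the class of Meyer's signature cocycle, which is a bounded cocycle.
\end{enumerate}

Since $\Z^2$ is amenable, bounded classes pull back to zero in $H^2(\Z^2;\mathbb R)$. So (S) implies that every homomorphism $\Z^2\to\Sp$ induces the zero map on $H_2(\,\cdot\,;\Q)$.

\subsection{Seifert manifolds}

We refer to \cite{Ja} for the following. Let $Y$ be a closed Seifert manifold over an orientable hyperbolic orbifold of genus $g$. Then $Y$ is irreducible, its Seifert fibration is unique, and each incompressible torus is isotopic to a vertical one. The regular fiber $f$ is central in $\pi_1(Y)$.

The oriented manifold $Y$ is described by $g$ and a list of rational numbers $r_i$. It determines, and is determined by, the genus $g$, the nonzero classes $r_i\bmod\Z$ with multiplicity, and the Euler number $e=-\sum r_i$. We have $b_1(Y)=2g$ if $e\ne0$, and $b_1(Y)=2g+1$ if $e=0$. In the second case $Y$ is a surface bundle with periodic monodromy and fiber genus at least two.

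\section{Constructing a Product Decomposition}

A \emph{cosmetic triple for $Y$} is a triple $(X,\mu,\mu')$ with the following properties: $X$ is irreducible with torus boundary, the slopes $\mu,\mu'$ are distinct, $X(\mu)=Y$, and $Y'=X(\mu')$ is orientation-preservingly homeomorphic to $Y$. We write $K\subset Y$ for the core of the filling. If $Y\not\cong S^3$, the irreducibility of $X$ implies that $K$ does not lie in a ball.

\begin{lemma}\label{triple}
Let $Y$ be irreducible. If a knot other than the unknot has a purely cosmetic surgery, then there is a cosmetic triple for $Y$.
\end{lemma}

\begin{proof}
We must show that the exterior $X$ is irreducible. Otherwise a reducing sphere of $X$ bounds a ball in $Y$ containing the knot. The surgered manifold is then $Y\#Z$, where $Z$ is a non-meridional surgery on a nontrivial knot in $S^3$. Uniqueness of prime decomposition gives $Z\cong S^3$, contradicting \cite{GL}.
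\end{proof}

\begin{lemma}\label{norm}
For a cosmetic triple, the inclusions induce isomorphisms
\[
H_2(Y;\Z)\cong H_2(X;\Z)\cong H_2(Y';\Z).
\]
They also identify $H_1(Y)/\mathrm{Tors}$ and $H_1(Y')/\mathrm{Tors}$ with the same quotient of $H_1(X)$, in which $H_1(\partial X)$ maps to zero. If $x_Y(z)=x_{Y'}(z)$, then this common value equals $x_X(z)$.
\end{lemma}

\begin{proof}
Filling along the rational longitude preserves $b_1(X)$, and every other filling lowers it by one. As $b_1(Y)=b_1(Y')$ and $\mu\ne\mu'$, neither slope is the rational longitude. So each of $\mu,\mu'$ spans the image of $H_1(\partial X;\Q)$ in $H_1(X;\Q)$. This proves the statement about $H_1$, and shows that both cores have finite order in homology.

In the exact sequence
\[
H_3(Y)\to H_3(Y,X)\to H_2(X)\to H_2(Y)\to H_2(Y,X),
\]
the first map is an isomorphism. The last map is intersection with $K$, so it vanishes. Hence $H_2(X)\cong H_2(Y)$, and likewise for $Y'$. The last assertion follows from Theorem \ref{gabai}, since one of $\mu,\mu'$ is not exceptional for $z$.
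\end{proof}

\begin{proposition}\label{relation}
Let $Y$ be the mapping torus of $\phi\in\Mod$, with $g\ge2$ and $b_1(Y)=1$. Suppose that there is a cosmetic triple for $Y$. Then $K$ can be isotoped off a fiber, into one of the positions in Theorem \ref{ni}. The corresponding class $\psi$ satisfies
\begin{equation}\label{conj}
\phi\psi=h\phi^{\epsilon}h^{-1},
\end{equation}
where $h$ is the class of a homeomorphism of $\Sigma$ of degree $\epsilon=\pm1$.
\end{proposition}

\begin{proof}
Let $z$ generate $H_2(X;\Z)\cong\Z$. Up to sign it is the fiber class in both $Y$ and $Y'$, so $x_X(z)=2g-2$ by Lemma \ref{norm}. A norm-minimizing representative of $z$ in $X$ has a nonseparating component $G$. Its class is primitive, hence equal to $\pm z$. Thus $G$ has genus $g$ and is norm-minimizing in both $Y$ and $Y'$. It is therefore incompressible, and isotopic to a fiber, in both manifolds \cite{Th}.

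Cutting along $G$, we obtain a knot in $\Sigma\times I$ whose $\mu'$-surgery is $\Sigma\times I$. Theorem \ref{ni} applies, and $Y'$ is the mapping torus of $\phi\psi$. Since $b_1(Y)=1$, an orientation-preserving homeomorphism $Y\to Y'$ can be isotoped to send $G$ to $G$. It either preserves or reverses both the orientation and the coorientation of $G$. These two cases give (\ref{conj}) with $\epsilon=1$ and $\epsilon=-1$.
\end{proof}

\section{Monodromy comparison}

We keep the notation of Proposition \ref{relation}, and assume in the next two lemmas that $\phi$ is nonresonant or has finite order. We compare the two sides of (\ref{conj}) first on homology and then by means of $d$.

Put $A=\phi_*$ and $T=\psi_*$. In case (1) of Theorem \ref{ni}, let $v=[c]$. In case (2), orient the curves so that $[c]=[a]+[b]$, and let $v=[a]-[b]$. The identity
\[
2[a]\otimes[a]+2[b]\otimes[b]-[c]\otimes[c]=v\otimes v
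\]
shows that in both cases
\[
Ty=y+m\langle y,v\rangle v\qquad\text{for some integer }m\ne0.
\]

\begin{lemma}\label{vzero}
We have $v=0$.
\end{lemma}

\begin{proof}
A symplectic matrix and its inverse have the same characteristic polynomial. So (\ref{conj}) gives $\det(I-tAT)=\det(I-tA)$. Since $AT-A$ has rank at most one,
\[
\frac{\det(I-tAT)}{\det(I-tA)}
=1-mt\,\big\langle(I-tA)^{-1}Av,v\big\rangle
=1-m\sum_{k\ge1}\langle A^kv,v\rangle t^k .
\]
Hence $\langle A^kv,v\rangle=0$ for $k\ge1$, and by antisymmetry for all $k\in\Z$. The vectors $A^kv$ therefore span an invariant isotropic subspace. If $\phi$ is nonresonant, condition (a) gives $v=0$.

Suppose that $\phi^N=1$. Then $(AT)^N=I$ by (\ref{conj}). On the other hand, $(AT)^N$ is the product of the maps $A^kTA^{-k}$ for $1\le k\le N$. These are transvections along pairwise orthogonal vectors, so
\[
0=\langle y,(AT)^Ny\rangle=m\sum_{k=1}^N\langle y,A^kv\rangle^2
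\]
for all $y$. Again $v=0$.
\end{proof}

\begin{lemma}\label{dpsi}
The class $\psi$ lies in $\K$, and $d(\psi)\ne0$.
\end{lemma}

\begin{proof}
In case (1), the curve $c$ is separating by Lemma \ref{vzero}. It does not bound a disk, because $K$ does not lie in a ball. So $d(\psi)=nj(g-j)$ with $0<j<g$.

In case (2), Lemma \ref{vzero} gives $[c]=2[a]=2[b]$. The class of a simple closed curve is zero or primitive, so all three curves separate. Let $j_a,j_b,j_c$ be the genera of the three components of the complement of the pair of pants. Their sum is $g$, and
\begin{align*}
\pm d(\psi)&=2j_a(g-j_a)+2j_b(g-j_b)-(j_a+j_b)(g-j_a-j_b)\\
&=j_a(g-j_a)+j_b(g-j_b)+2j_aj_b .
\end{align*}
Each term is nonnegative. The sum vanishes only if two of $j_a,j_b,j_c$ are zero. In that case the pair of pants lies in a disk and $K$ lies in a ball, which is impossible.
\end{proof}

Thus $d$ has a definite sign on $\psi$, even though $\psi$ may contain twists of both signs. The homomorphism $d$ need not vanish on commutators of $\Mod$ that lie in $\K$, and this is where condition (b) is used. We write $[\eta,\phi]=\eta\phi\eta^{-1}\phi^{-1}$.

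\begin{lemma}\label{comm}
Let $\phi\in\Mod$ satisfy \textup{(b)}. If $\eta\in\Mod$ and $[\eta,\phi]\in\K$, then $d([\eta,\phi])=0$.
\end{lemma}

\begin{proof}
The images of $\eta$ and $\phi$ in $Q$ commute. They define a homomorphism $\Z^2\to Q$, and hence a class $\sigma\in H_2(Q;\Z)$. The connecting map
\[
H_2(Q;\Z)\longrightarrow\K/[\Mod,\K]
\]
of the five-term exact sequence sends $\sigma$ to the class of $[\eta,\phi]^{\pm1}$. By (M), the homomorphism $d$ factors through $\K/[\Mod,\K]$. It therefore suffices to prove that $\sigma$ vanishes in $H_2(Q;\Q)$.

Put $U_\Q=U\otimes\Q$. The central element $-I\in\Sp$ acts on $U_\Q$ as $-1$, so $H^2(\Sp;U_\Q)=0$. The extension (J) therefore splits after tensoring its kernel with $\Q$. We obtain a homomorphism
\[
\rho:Q\longrightarrow U_\Q\rtimes\Sp
\]
which covers the identity of $\Sp$ and extends $U\to U_\Q$. The map $U\to U_\Q$ induces an isomorphism on rational group homology. By comparison of the Hochschild--Serre spectral sequences, so does $\rho$.

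Write $\rho(\phi)=(u,A)$. By (b), the map $A-I$ is invertible on $U_\Q$. After conjugating $\rho$ by an element of $U_\Q$, which does not change $\rho_*$, we may assume that $u=0$. The element $\rho(\eta)=(u',B)$ commutes with $(0,A)$. Hence $Au'=u'$, and so $u'=0$. Thus $\rho_*\sigma$ is the image of the class defined by a homomorphism $\Z^2\to\Sp$. That class vanishes rationally by (S).
\end{proof}

\begin{proposition}\label{bundle}
Let $Y$ be the mapping torus of $\phi\in\Mod$, with $g\ge2$. Suppose that $\phi$ is nonresonant, or that $\phi$ has finite order and $b_1(Y)=1$. Then there is no cosmetic triple for $Y$.
\end{proposition}

\begin{proof}
For $g\ge2$, the subspace $\omega\wedge H$ of $\Lambda^3H$ is a copy of $H$. So condition (b) also implies $b_1(Y)=1$. Suppose that a cosmetic triple exists. Proposition \ref{relation} and Lemma \ref{dpsi} give $\psi\in\K$ satisfying (\ref{conj}), with $d(\psi)\ne0$.

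\textbf{Case 1: $\phi^N=1$.} By (\ref{conj}),
\[
1=(\phi\psi)^N=\prod_{k=1}^N\phi^k\psi\phi^{-k}.
\]
Applying $d$ gives $Nd(\psi)=0$, a contradiction.

\textbf{Case 2: $\phi$ is nonresonant and $\epsilon=1$.} Then $[h,\phi]=\phi\psi\phi^{-1}$, and Lemma \ref{comm} gives $d(\psi)=0$, a contradiction.

\textbf{Case 3: $\phi$ is nonresonant and $\epsilon=-1$.} Put $\psi'=h\psi^{-1}h^{-1}$. Since $h$ reverses orientation, $h\tau_\gamma^{-1}h^{-1}=\tau_{h(\gamma)}$ for every curve $\gamma$. Hence $\psi'\in\K$ and $d(\psi')=d(\psi)$. Using (\ref{conj}) twice,
\[
h^2\phi h^{-2}=h\psi^{-1}\phi^{-1}h^{-1}=\psi'\phi\psi .
\]
So $[h^2,\phi]=\psi'\cdot\phi\psi\phi^{-1}$. As $h^2\in\Mod$, Lemma \ref{comm} gives $2d(\psi)=0$, a contradiction.
\end{proof}

\section{Transfer of Cosmetic Surgery through Cut-and-Reglue}

In this section $Y$ is Seifert fibered over an orientable hyperbolic orbifold of genus $g\ge1$, with $k$ cone points and Euler number $e$. We assume that $(X,\mu,\mu')$ is a cosmetic triple for $Y$. The manifold $Y$ need not fiber over the circle, and $b_1(Y)\ge2$, so Section 4 does not apply directly. We shall cut off a piece that carries one handle of the base, and glue in a piece of genus zero.

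\subsection{Comparing ranks at a special character}

Let $f$ and $f'$ be the regular fibers of $Y$ and $Y'$. Let $V,V'\subset H_2(X;\Q)$ be the subspaces of classes having zero intersection number with $f$ and $f'$, respectively. They are spanned by the vertical tori of $Y$ and $Y'$.

\begin{lemma}\label{same}
We have $V=V'$.
\end{lemma}

\begin{proof}
If $e\ne0$, both subspaces are all of $H_2(X;\Q)$. Suppose that $e=0$, so that both are hyperplanes. Then $k\ne1$. Since the base is hyperbolic, $k\ge2$ when $g=1$. In all cases
\begin{equation}\label{two}
2g-2+k\ge2 .
\end{equation}

Let $L$ be the common group $H_1(Y)/\mathrm{Tors}=H_1(Y')/\mathrm{Tors}$ of Lemma \ref{norm}. For a character $\chi:L\to\C^*$, each of $H_1(Y;\C_\chi)$ and $H_1(Y';\C_\chi)$ is the quotient of $H_1(X;\C_\chi)$ by the span of one element. Therefore
\begin{equation}\label{rank}
\big|\dim H_1(Y;\C_\chi)-\dim H_1(Y';\C_\chi)\big|\le1 .
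\end{equation}

In the standard presentation of $\pi_1(Y')$, there are generators $q_1,\dots,q_k$ with $q_i^{p_i}(f')^{\beta_i}=1$, where $\beta_i/p_i\notin\Z$. Choose $\zeta:L\to\Z$ with $\zeta(f')=N\ne0$. Assume that $V\ne V'$, and choose $\xi:L\to\Z$ with $\xi(f')=0$ and $\xi(f)\ne0$. Consider the characters
\[
\chi_t(y)=e^{2\pi i\zeta(y)/N}\,t^{\xi(y)},\qquad t\in\C^*.
\]
For every $t$ we have $\chi_t(f')=1$ and $\chi_t(q_i)=e^{-2\pi i\beta_i/p_i}\ne1$. Specialize $t$ so that $\chi=\chi_t$ satisfies $\chi(f)\ne1$.

Since $f$ is central in $\pi_1(Y)$, we have $H_1(Y;\C_\chi)=0$. On $Y'$, the character $\chi$ descends to a nontrivial character of the orbifold group $\Gamma$ of the base, and $H_1(Y';\C_\chi)$ surjects onto $H_1(\Gamma;\C_\chi)$. The base with its $k$ cone points removed has twisted first homology of dimension $2g-2+k$, by its Euler characteristic. The relations $q_i^{p_i}=1$ do not lower this dimension, because
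\[
1+\chi(q_i)+\dots+\chi(q_i)^{p_i-1}=0 .
\]
So $\dim H_1(Y';\C_\chi)\ge2g-2+k$. By (\ref{two}), this contradicts (\ref{rank}).
\end{proof}

\subsection{A handle in the knot exterior}

Let $F$ be a torus with one open disk removed.

\begin{lemma}\label{handle}
There is a submanifold $P\cong F\times S^1$ in the interior of $X$ such that $\partial P$ is incompressible in $X$. The product fibration of $P$ extends to a Seifert fibration of $Y$, and also to one of $Y'$.
\end{lemma}

\begin{proof}
Let $z_1,z_2\in V$ be the classes of vertical tori of $Y$ over two curves that meet once. By Lemma \ref{same}, they have norm zero in both $Y$ and $Y'$. By Lemma \ref{norm}, they have norm zero in $X$. After discarding null-homologous components, we may represent each by a union of nonseparating tori in $X$.

A nonseparating torus in an irreducible manifold is incompressible. So each of these tori is incompressible in $X$ and isotopic in $Y$ to a vertical torus. By bilinearity, two of them, $T_1$ and $T_2$, lie over curves with nonzero algebraic intersection number. Consequently,
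\begin{equation}\label{cross}
\text{the class dual to each of $T_1,T_2$ restricts nontrivially to the other.}
\end{equation}

Isotope $T_1$ and $T_2$ in $X$ into the characteristic Seifert submanifold of $X$ \cite{Ja}. By (\ref{cross}) they lie in the same component $N$. Since $\partial N\ne\emptyset$, we may make them vertical in $N$, over two-sided curves $\gamma_1,\gamma_2$. Let $B$ be the closed surface obtained by capping off the underlying surface of the base of $N$.

By (\ref{cross}), the class in $H^1(B;\Z)$ dual to each $\gamma_i$ is nonzero on the other curve. Thus $\gamma_1,\gamma_2$ are nonseparating and not isotopic in $B$. The sphere and the projective plane contain no two-sided nonseparating curve, and the Klein bottle contains only one up to isotopy. Every other closed surface contains a copy of $F$. Choose such a copy in $B$, missing the cone points and the capping disks, and let $P\subset N$ be its preimage. Then $P\cong F\times S^1$.

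The closure of $N\setminus P$ is a Seifert manifold with at least two boundary components. So $\partial P$ is incompressible on both sides in $N$, and hence incompressible in $X$.

Write $Y=P\cup R$. If $\partial P$ is incompressible in $Y$, we may assume that it is vertical. The Seifert fibration of $F\times S^1$ is unique up to isotopy, so the product fibration extends over $Y$.

Otherwise $\partial P$ compresses in $R$. The manifold $R$ is irreducible, because $Y$ is irreducible and $P$ does not lie in a ball. So $R$ is a solid torus. Its meridian is not the fiber of $P$, since that filling gives $\#^2(S^1\times S^2)$. Again the fibration extends. The same argument applies to $Y'$.
\end{proof}

\subsection{Regluing}

\begin{proposition}\label{transfer}
There is a cosmetic triple for a Seifert manifold with Euler number zero over an orientable hyperbolic orbifold of genus $g-1$.
\end{proposition}

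\begin{proof}
Write $X=P\cup X_0$, with $P$ as in Lemma \ref{handle}. Then $Y=P\cup R$ and $Y'=P\cup R'$, where $R=X_0(\mu)$ and $R'=X_0(\mu')$. Both $R$ and $R'$ are Seifert fibered, with the same fiber on $\partial P$.

Describe $R$ and $R'$ by lists of Seifert invariants relative to the section $s=\partial F\times\{\mathrm{pt}\}$. These lists, with genus $g$, also describe $Y$ and $Y'$. By uniqueness of the Seifert fibration, and because $Y$ and $Y'$ are orientation-preservingly homeomorphic, the two lists have the same nonzero classes modulo $\Z$ and the same sum $-e$. Both bases are orientable of genus $g-1$.

Choose $r_1,\dots,r_5\in\Q\setminus\Z$ with sum $e$. Let $Z$ be the Seifert manifold over a disk with these five invariants. Glue $Z$ to $X_0$ in place of $P$, matching the fibers and matching the section of $Z$ with $s$. Call the result $\widehat X$.

The fillings $\widehat X(\mu)=Z\cup R$ and $\widehat X(\mu')=Z\cup R'$ are described by genus $g-1$ and by the two lists above, each with $r_1,\dots,r_5$ appended. They are therefore orientation-preservingly homeomorphic, and have Euler number zero. Their base has at least five cone points, so it is hyperbolic.

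Finally, $X_0$ is irreducible because $X$ is irreducible and $\partial P$ is incompressible. The manifold $Z$ is irreducible, and the gluing torus is incompressible in both $X_0$ and $Z$. Hence $\widehat X$ is irreducible, and $(\widehat X,\mu,\mu')$ is a cosmetic triple.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
In both cases $Y$ is irreducible. By Lemma \ref{triple}, it suffices to show that there is no cosmetic triple for $Y$. In case (1), this is Proposition \ref{bundle}.

In case (2), suppose that a cosmetic triple exists. If the base has genus zero, then $b_1(Y)>0$ forces $e=0$. If the base has genus $g\ge1$, apply Proposition \ref{transfer} $g$ times. Either way, we obtain a cosmetic triple for a Seifert manifold with Euler number zero over a hyperbolic orbifold of genus zero. This manifold has $b_1=1$, and is a bundle with periodic monodromy and fiber genus at least two. That contradicts Proposition \ref{bundle}.

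Now let $K_1,K_2\subset Y$ have exteriors related by an orientation-preserving homeomorphism. If it matches the meridians, it extends to an orientation-preserving homeomorphism of $Y$ taking $K_1$ to $K_2$. If not, both knots have purely cosmetic surgeries. They are then both unknots, and so are isotopic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{random}]
With probability tending to $1$, the class $\phi_n$ is pseudo-Anosov \cite{Mah}, so its mapping torus is hyperbolic by Thurston's hyperbolization theorem. With probability tending to $1$, the characteristic polynomial of $(\phi_n)_*$ also has as its Galois group the full group of signed permutations of the root pairs $\{\lambda_i,\lambda_i^{-1}\}$, $1\le i\le g$ \cite{JKZ}. We show that $\phi_n$ is then nonresonant.

The Galois group is transitive on the roots, so the polynomial is irreducible and (a) holds. In particular, no root equals $\pm1$. Suppose that three distinct roots satisfy $\alpha\beta\gamma=1$. No two of them are inverse to each other, since the third would equal $1$. So some Galois automorphism inverts $\alpha$ and fixes $\beta$ and $\gamma$. This gives $\alpha^2=1$, a contradiction. Hence (b) holds, and Theorem \ref{main} applies.
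\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} S. Boyer and D. Lines, Surgery formulae for Casson's invariant and extensions to homology lens spaces, \emph{J. Reine Angew. Math.} 405 (1990).
\bibitem{Ch} Z. Chen, Rationally null-homologous Floer simple knot, arXiv:2611.12522.
\bibitem{CY} T. Cremaschi and A. Yarmola, Knots in circle bundles are determined by their complements, preprint (2024).
\bibitem{DL} A. Daemi and T. Lidman, The knot complement problem for null-homotopic knots, preprint.
\bibitem{EK} H. Endo and D. Kotschick, Bounded cohomology and non-uniform perfection of mapping class groups, \emph{Invent. Math.} 144 (2001).
\bibitem{Ga} D. Gabai, Foliations and the topology of 3-manifolds II, \emph{J. Differential Geom.} 26 (1987).
\bibitem{Gai} F. Gainullin, Heegaard Floer homology and knots determined by their complements, \emph{Algebr. Geom. Topol.} 18 (2018).
\bibitem{Go} C. McA. Gordon, Dehn surgery on knots, \emph{Proceedings of the International Congress of Mathematicians (Kyoto, 1990)}.
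\bibitem{GL} C. McA. Gordon and J. Luecke, Knots are determined by their complements, \emph{J. Amer. Math. Soc.} 2 (1989).
\bibitem{Ha1} R. Hain, Torelli groups and geometry of moduli spaces of curves, \emph{MSRI Publ.} 28 (1995).
\bibitem{Ha2} R. Hain, The rational cohomology ring of the moduli space of abelian 3-folds, \emph{Math. Res. Lett.} 9 (2002).
\bibitem{HR} R. Hain and D. Reed, On the Arakelov geometry of moduli spaces of curves, \emph{J. Differential Geom.} 67 (2004).
\bibitem{Ja} W. Jaco, \emph{Lectures on three-manifold topology}, CBMS Regional Conf. Ser. in Math. 43 (1980).
\bibitem{Jo1} D. Johnson, An abelian quotient of the mapping class group $\mathcal I_g$, \emph{Math. Ann.} 249 (1980).
\bibitem{Jo2} D. Johnson, The structure of the Torelli group II, \emph{Topology} 24 (1985).
\bibitem{JKZ} F. Jouve, E. Kowalski and D. Zywina, Splitting fields of characteristic polynomials of random elements in arithmetic groups, \emph{Israel J. Math.} 193 (2013).
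\bibitem{Ka} E. Kalfagianni, Cosmetic crossing changes of fibered knots, \emph{J. Reine Angew. Math.} 669 (2012).
\bibitem{Ki} R. Kirby (ed.), Problems in low-dimensional topology, \emph{AMS/IP Stud. Adv. Math.} 2.2 (1997).
\bibitem{Ko} M. Korkmaz, Stable commutator length of a Dehn twist, \emph{Michigan Math. J.} 52 (2004).
\bibitem{Mah} J. Maher, Random walks on the mapping class group, \emph{Duke Math. J.} 156 (2011).
\bibitem{Mat} D. Matignon, On the knot complement problem for non-hyperbolic knots, \emph{Topology Appl.} 157 (2010).
\bibitem{Me} W. Meyer, Die Signatur von Fl\"achenb\"undeln, \emph{Math. Ann.} 201 (1973).
\bibitem{Mo1} S. Morita, On the structure of the Torelli group and the Casson invariant, \emph{Topology} 30 (1991).
\bibitem{Mo2} S. Morita, Structure of the mapping class groups of surfaces: a survey and a prospect, \emph{Geom. Topol. Monogr.} 2 (1999).
\bibitem{NiP} Y. Ni, Dehn surgeries on knots in product manifolds, \emph{J. Topol.} 4 (2011).
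\bibitem{NiT} Y. Ni, Thurston norm and cosmetic surgeries, \emph{Proc. Sympos. Pure Math.} 82 (2011).
\bibitem{NiH} Y. Ni, Some applications of Gabai's internal hierarchy, \emph{Adv. Math.} 250 (2014).
\bibitem{OA} OpenAI, Purely cosmetic surgery on knots in the three-sphere, preprint (2026), github.com/openai/math.
\bibitem{Th} W. Thurston, A norm for the homology of 3-manifolds, \emph{Mem. Amer. Math. Soc.} 59 (1986).
\end{thebibliography}

\end{document}
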